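\documentclass[10pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[paper=a4paper, left=1.2in, right=1.2in, top=1.2in, bottom=1.5in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Comparison of moments of vector-valued chaoses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal exponential rate in the comparison of the $p$-th and $q$-th moments, $1\le p<q$, of Gaussian chaoses of order $d$ in arbitrary normed spaces. For the first two moments the rate is $(1.5662\ldots)^d$, and we prove that for Rademacher chaoses it is strictly larger. In particular, the constant $2^{d/2}$ conjectured for Rademacher chaoses fails in normed spaces by an exponential factor.
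\end{abstract}

\maketitle

{\footnotesize
\noindent {\em 2020 Mathematics Subject Classification.} Primary 60E15; Secondary 46B09, 31A15, 42C10.

\noindent {\em Key words.} Rademacher chaos, Gaussian chaos, moment comparison, Khinchin--Kahane inequality, obstacle problem
}

\section*{Introduction}

Let $E$ be a normed space. By a chaos of order $d$ we mean a polynomial
\[
h(x)=\sum_{1\le i_1<\ldots<i_d\le n}a_{i_1,\ldots,i_d}\,x_{i_1}\cdots x_{i_d},\qquad a_{i_1,\ldots,i_d}\in E.
\]
We evaluate it either at a vector $\e$ of independent random signs (a Rademacher chaos) or at a standard Gaussian vector $G$ (a Gaussian chaos). Write $\|X\|_p=(\E\|X\|^p)^{1/p}$. For $1\le p<q<\infty$, let $C^{\e}_{p,q,d}$ and $C^{G}_{p,q,d}$ be the least constants such that
\[
\|h(\e)\|_q\le C^{\e}_{p,q,d}\|h(\e)\|_p,\qquad \|h(G)\|_q\le C^{G}_{p,q,d}\|h(G)\|_p
\]
for every $n$, every $E$ and every chaos $h$ of order $d$. We study their exponential growth in $d$.

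Hypercontractivity bounds both constants by $\big(\frac{q-1}{p-1}\big)^{d/2}$ (see Borell \cite{Bor79}), and for $p\ge2$ Hermite polynomials show that this base is optimal \cite{LC}. For $p<2$ much less is known. In the central case $p=1$, $q=2$, hypercontractivity and interpolation give $e^d$, and we know of no smaller published base valid in all normed spaces. For scalar coefficients, Ivanisvili and Tkocz \cite{IT} obtained $e^{d/2}$ from complex hypercontractivity. They asked for the sharp constants, at least asymptotically. They also recorded the common belief that for $p=1$, $q=2$ the answer is $2^{d/2}$, the ratio given by $\prod_{j\le d}(x_{2j-1}+x_{2j})$.

The evidence for this value does not depend on the norm. For $d=1$ it is correct for scalars by Szarek's theorem \cite{Sz}, and in every normed space by the theorem of Lata\l a and Oleszkiewicz \cite{LO}. Iterating the latter gives $2^{d/2}$ for decoupled chaoses in every normed space. For $d=2$, the equality $C^{\e}_{1,2,2}=2$ is Pe\l czy\'nski's conjecture (see \cite{Ole, IT}). The base $\sqrt2$ is known to fail for polynomials of degree \emph{at most} $d$ (see \cite{IX}, and \cite{EI} for upper bounds), but the examples there are squares, so they are far from homogeneous.

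We determine the optimal base for Gaussian chaoses for all $1\le p<q$, and show that $2^{d/2}$ is false in normed spaces. The base is given by an obstacle problem in the plane. Let $\mathcal L$ be the class of subharmonic functions $v$ on $\C$ with $v(z)\le\log^+|z|+O(1)$. Put
\begin{gather}
Q_p(x+iy)=\frac12\inf_{s>1}\left\{\log s+\frac{x^2}{1+(p-1)s}+\frac{y^2}{s-1}\right\},\label{eq:Q}\\
\log\kappa_{p,q}=\sup\left\{v(x)-\frac{x^2}{2q}:\ x\in\R,\ v\in\mathcal L,\ v\le Q_p\text{ on }\C\right\}.\label{eq:kappa}
\end{gather}

\begin{theorem}\label{thm:gauss}
Let $1\le p<q<\infty$. Every chaos $h$ of order $d$ with coefficients in a normed space satisfies
\begin{equation}\label{eq:main}
\|h(G)\|_q\le\kappa_{p,q}^{\,d}\,\|h(G)\|_p .
\end{equation}
The base is optimal: $\lim_{d}(C^G_{p,q,d})^{1/d}=\kappa_{p,q}$. Moreover, $\liminf_{d}(C^{\e}_{p,q,d})^{1/d}\ge\kappa_{p,q}$.
\end{theorem}

For the first moment, the obstacle problem can be solved explicitly.

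\begin{theorem}\label{thm:explicit}
Let $q>1$ and let $b_q$ be the unique positive root of $1+(b+\frac1b)\arctan b=\frac{\pi q}{2(q-1)}\,b$. Then
\[
\kappa_{1,q}=\exp\left\{\frac2\pi\int_0^{b_q}\frac{\arctan t}{t}\,dt\right\}.
\]
In particular, $b_2=0.743\ldots$ and $\kappa_{1,2}=1.5662\ldots$, so that $\sqrt2<\kappa_{1,2}<\sqrt e$.
\end{theorem}

For $p\ge2$, the Gaussian and Rademacher constants grow at the same exponential rate. Our last result shows that for $p=1$ they do not.

\begin{theorem}\label{thm:cube}
For every $q>1$, we have $\liminf_{d}(C^{\e}_{1,q,d})^{1/d}>\kappa_{1,q}$. In particular, for every sufficiently large $d$, there is a chaos $h$ of order $d$ with coefficients in $\ell_\infty$ such that
\[
\|h(\e)\|_2>1.566^{\,d}\,\|h(\e)\|_1 .
\]
\end{theorem}

\begin{remark}
Uniform convexity does not save the constant $2^{d/2}$. Our examples are finite dimensional, so any one of them remains an example in $\ell_r$ for large finite $r$, and then so do its tensor powers.
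\end{remark}

\begin{remark}
The proof of \eqref{eq:main} uses only that $h$ is a polynomial of degree $d$ satisfying \eqref{eq:eigen} below. It therefore applies to the whole $E$-valued Wiener chaos of order $d$. Since $b_q\sim\frac4\pi(q-1)$ as $q\to1$, differentiating at $q=1$ shows that $\E\|h(G)\|\log\|h(G)\|\le\frac{8}{\pi^2}d$ whenever $\E\|h(G)\|=1$. For sharp comparisons in the opposite direction, for scalar Gaussian chaoses, see \cite{Gal}.
\end{remark}

\begin{remark}
We do not decide whether $2^{d/2}$ is the right constant for \emph{scalar} Rademacher chaoses, and our examples say nothing about $d=2$. We also do not find the exact growth rate of $C^{\e}_{p,q,d}$ for $p<2$.
\end{remark}

Throughout, $g$ is a standard Gaussian variable, and $L_p$ norms of functions on $\R^n$ refer to the standard Gaussian measure. We may assume that $E$ is complex, since a real normed space embeds isometrically into a complex one. We shall use repeatedly that for a polynomial $F$ and $a\in\R^n$,
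\begin{equation}\label{eq:shift}
\|\E F(G)\|\le e^{|a|^2/2}\,\E\|F(G+ia)\|.
\end{equation}
Indeed, $\E F(G)=\E F(G+c)e^{-c\cdot G-c\cdot c/2}$ holds for real $c$, hence for complex $c$, and we take $c=ia$.

\section*{Complex drifts and proof of \eqref{eq:main}}

Let $B$ be a standard Brownian motion in $\R^n$. A drift is a progressively measurable process $u$ with finite energy $\E\int_0^1|u_t|^2dt$. For $r>0$ and a continuous function $W$ of polynomial growth with $\inf W>0$, the formula of Bou\'e and Dupuis \cite{BD} reads
\begin{equation}\label{eq:BD}
\log\|W\|_r=\sup_u\left\{\E\log W\Big(B_1+\int_0^1u_t\,dt\Big)-\frac1{2r}\E\int_0^1|u_t|^2dt\right\}.
\end{equation}
(It is stated there for bounded $\log W$; the present form follows by monotone convergence.) Its use for functional inequalities goes back to Borell \cite{Bor00} and Lehec \cite{Leh}. We also need Nelson's theorem \cite{Nel}: for $0<\rho<1$, the operator $T_\rho W(\xi)=\E W(\rho\xi+\sqrt{1-\rho^2}\,G)$ is a contraction from $L_p$ to $L_{1+(p-1)/\rho^2}$.

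The idea is to multiply the drift by a complex number. The maximum principle was applied to moment comparison earlier by Eskenazis and Ivanisvili \cite{EI}, with the noise parameter $\rho$ as the complex variable.

Fix $\delta>0$ and set $W=\max\{\|h\|,\delta\}$ on $\C^n$. The function $\log W$ is continuous and plurisubharmonic. Since $h$ is multi-affine and homogeneous, for $s>1$ and $w\in\C^n$ we have
\begin{equation}\label{eq:eigen}
h(w)=s^{d/2}\,\E\, h\Big(\frac{w+\sqrt{s-1}\,G}{\sqrt s}\Big).
\end{equation}
Writing $w=\xi+i\eta$ and applying \eqref{eq:shift} with $a=-\eta/\sqrt{s-1}$, we get
\begin{equation}\label{eq:pointwise}
W(\xi+i\eta)\le s^{d/2}\exp\Big\{\frac{|\eta|^2}{2(s-1)}\Big\}\,T_{1/\sqrt s}W(\xi).
\end{equation}
The truncation at $\delta$ is harmless here, because the right hand side is at least $\delta$.

Take a drift $u$ of energy exactly $d$ and let $D=\int_0^1u_t\,dt$, so that $\E|D|^2\le d$. Define
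\[
v_u(z)=\frac1d\Big(\E\log W(B_1+zD)-\log\|W\|_p\Big),\qquad z\in\C .
\]
This is an average of subharmonic functions, and
\[
\log\delta\le\log W(B_1+zD)\le C_h+d\log(1+|z|)+d\log(1+|B_1|+|D|).
\]
Hence $v_u$ is continuous and belongs to $\mathcal L$.

Let $z=x+iy$, $s>1$ and $r=1+(p-1)s$. We use \eqref{eq:pointwise}, then \eqref{eq:BD} for the function $T_{1/\sqrt s}W$ and the drift $xu$, and finally Nelson's theorem:
\begin{align*}
\E\log W(B_1+zD)&\le\frac d2\log s+\frac{dy^2}{2(s-1)}+\E\log T_{1/\sqrt s}W(B_1+xD)\\
&\le\frac d2\log s+\frac{dy^2}{2(s-1)}+\frac{dx^2}{2r}+\log\|W\|_p .
\end{align*}
Thus $v_u\le Q_p$. Every drift has the form $xu$ with $x\in\R$ and $u$ of energy $d$. By \eqref{eq:BD} once more,
\[
\frac1d\log\frac{\|W\|_q}{\|W\|_p}=\sup_{u,x}\Big\{v_u(x)-\frac{x^2}{2q}\Big\}\le\log\kappa_{p,q}.
\]
Letting $\delta\to0$ gives \eqref{eq:main}.\hfill$\square$

\section*{Homogenisation in $\ell_\infty$ and sharpness in Theorem \ref{thm:gauss}}

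A nonconstant scalar chaos has mean zero, so it cannot play the role of a constant term. A supremum of chaoses can, and this lets us homogenise a polynomial of one variable. (Spaces without cotype are used in a related way in \cite{EI}.) Let $H_k$ be the Hermite polynomials, $\sum_kH_k(x)\lambda^k/k!=e^{\lambda x-\lambda^2/2}$. For $f=\sum_{k\le d}c_kH_k$, put
\[
f_t=\sum_{k\le d}c_kt^{d-k}H_k,\qquad f^*=\max_{-1\le t\le1}|f_t|.
\]

\begin{lemma}\label{lm:homog}
For every nonzero complex polynomial $f$ of degree at most $d$, both $C^G_{p,q,d}$ and $C^{\e}_{p,q,d}$ are at least $\|f^*\|_q/\|f^*\|_p$.
\end{lemma}

\begin{proof}
Let $X_1,\ldots,X_n,Y_1,\ldots,Y_n$ be independent, either all standard Gaussian or all random signs, and let $\alpha=\E|Y_1|$. Denote by $e_k$ the elementary symmetric polynomials. For $\theta\in[-1,1]^n$, set
\[
h_\theta=\sum_{k\le d}c_k\cdot k!\,e_k\Big(\frac{X_1}{\sqrt n},\ldots,\frac{X_n}{\sqrt n}\Big)\cdot(d-k)!\,e_{d-k}\Big(\frac{\theta_1Y_1}{\alpha n},\ldots,\frac{\theta_nY_n}{\alpha n}\Big).
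\]
Then $h=(h_\theta)_\theta$ is a chaos of order $d$, and we equip it with the norm $\max_\theta|h_\theta|$.

By Newton's identity $\sum_ke_k\lambda^k=\exp\sum_{l\geq1}(-1)^{l-1}\pi_l\lambda^l/l$, the function $k!\,e_k$ is a polynomial in the power sums $\pi_1,\ldots,\pi_k$ which does not depend on $n$. This polynomial equals $H_k(x)$ at $(x,1,0,\ldots,0)$ and $t^k$ at $(t,0,\ldots,0)$.

Let $n\to\infty$. The power sums of the $X_j/\sqrt n$ converge in law to $(g,1,0,\ldots,0)$. As $\theta$ varies, the first power sum of the $\theta_jY_j/(\alpha n)$ fills the interval $[-\tau_n,\tau_n]$, where $\tau_n=\sum|Y_j|/(\alpha n)\to1$ almost surely. The higher ones tend to $0$ almost surely, uniformly in $\theta$. Hence $\|h\|\to f^*(g)$ in law. Finally, $\|h\|$ is dominated by a fixed polynomial in $\tau_n$ and the absolute values of the power sums of the $X_j/\sqrt n$. All moments of these variables are bounded in $n$, so the moments of $\|h\|$ converge as well.
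\end{proof}

We need two facts about polynomials of one variable.

\begin{lemma}\label{lm:growth}
Let $\mathcal F$ be a family of polynomials of degree at most $d$, each bounded in modulus by $e^{x^2/(2p)}$ on $\R$. Then $\E\sup_{F\in\mathcal F}|F(g)|^p\le5\sqrt{pd}$.
\end{lemma}

\begin{proof}
We have $|F|\le e^{d/2}$ on $[-\sqrt{pd},\sqrt{pd}]$. If $|x|=u\sqrt{pd}$ with $u\ge4$, the extremal property of Chebyshev polynomials gives $|F(x)|\le(2\sqrt e\,u)^d\le e^{du^2/4}=e^{x^2/(4p)}$. So the expectation is at most $8\sqrt{pd}/\sqrt{2\pi}+\E e^{g^2/4}\le5\sqrt{pd}$.
\end{proof}

\begin{lemma}\label{lm:approx}
Let $K$ be $\C$ or a line, and let $Q:K\to[0,\infty)$ be continuous with $Q(z)\ge\log|z|-O(1)$. Let $v\in\mathcal L$ satisfy $v\le Q$ on $K$, and let $z_0\in\C$. There are polynomials $F_d$ of degree at most $d$ such that $|F_d|\le e^{dQ}$ on $K$ and $\liminf_d\frac1d\log|F_d(z_0)|\ge v(z_0)$.
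\end{lemma}

\begin{proof}
We use the weighted Siciak--Zaharjuta theorem \cite[Appendix B, Theorem 2.8]{ST}. It says that if $\widetilde Q$ is continuous on $K$, $\widetilde Q(z)-\log|z|\to\infty$ as $|z|\to\infty$, and $v\in\mathcal L$ satisfies $v\le\widetilde Q$ on $K$, then
\[
v(z_0)\le\sup\Big\{\tfrac1k\log|F(z_0)|:\ k\ge1,\ \deg F\le k,\ |F|\le e^{k\widetilde Q}\text{ on }K\Big\}.
\]
Apply it to $\widetilde Q=(1+\delta)Q$, and raise a nearly optimal $F$ to the power $\lfloor d/((1+\delta)k)\rfloor$. Letting $\delta\to0$ slowly as $d\to\infty$ gives the claim.
\end{proof}

Now fix $v\in\mathcal L$ with $v\le Q_p$, and $x_0\in\R$ with $v(x_0)>-\infty$. The function $Q_p$ is continuous and nonnegative. Both denominators in \eqref{eq:Q} are at most $ps$, so $Q_p(z)\ge\frac12\log(e|z|^2/p)$. Take $F_d$ from Lemma \ref{lm:approx}, with $K=\C$ and $z_0=x_0$, and let $f(z)=F_d(z/\sqrt d)$. For every $s>1$, with $r=1+(p-1)s$,
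\begin{equation}\label{eq:fbound}
|f(x+iy)|\le s^{d/2}\exp\Big\{\frac{x^2}{2r}+\frac{y^2}{2(s-1)}\Big\}.
\end{equation}
For $t=s^{-1/2}$, the generating function of the $H_k$ gives $f_t(x)=s^{-d/2}\,\E f(\sqrt s\,x+i\sqrt{s-1}\,g)$. By \eqref{eq:shift}, \eqref{eq:fbound} and Lemma \ref{lm:growth} with $p=1$, for all real $x$ and $a$,
\begin{align*}
|f_t(x)|&\le s^{-d/2}e^{a^2/2}\,\E\big|f(\sqrt s\,x-\sqrt{s-1}\,a+i\sqrt{s-1}\,g)\big|\\
&\le5\sqrt d\,\exp\Big\{\frac{a^2}2+\frac{(\sqrt s\,x-\sqrt{s-1}\,a)^2}{2r}\Big\}.
\end{align*}
The minimum of the exponent over $a$ is $\frac{sx^2}{2(r+s-1)}=\frac{x^2}{2p}$. So $|f_t(x)|\le5\sqrt d\,e^{x^2/(2p)}$ for $0<t<1$. This extends to $|t|\le1$ by continuity and the identity $f_{-t}(x)=(-1)^df_t(-x)$. Lemma \ref{lm:growth} now yields $\|f^*\|_p\le e^{o(d)}$.

On the other hand, let $I=[\sqrt d\,x_0,\sqrt d\,x_0+1]$. By Markov's inequality for the derivative, $|f|\ge\frac12\max_I|f|\ge\frac12|F_d(x_0)|$ on a subinterval of $I$ of length $1/(4d^2)$. Hence
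\[
\|f^*\|_q\ge\|f\|_q\ge\exp\Big\{d\Big(v(x_0)-\frac{x_0^2}{2q}\Big)-o(d)\Big\}.
\]
Together with Lemma \ref{lm:homog} and \eqref{eq:main}, this proves Theorem \ref{thm:gauss}.\hfill$\square$

\section*{The obstacle problem and proof of Theorem \ref{thm:explicit}}

For real $y$, let
\[
\Omega(y)=\frac12\min_{s\ge1}\Big\{\log s+\frac{y^2}s\Big\}=\begin{cases}y^2/2,&|y|\le1,\\ \frac12+\log|y|,&|y|>1.\end{cases}
\]
On the half-plane $\Re\zeta>0$, define
\[
A(\zeta)=\frac2\pi\Big(1+\Big(\zeta+\frac1\zeta\Big)\arctan\zeta\Big),\qquad\psi(\zeta)=A(\zeta)-\zeta,\qquad\Psi(\zeta)=\int_0^\zeta\psi .
\]
These holomorphic functions extend continuously to the closed half-plane, because $\zeta+1/\zeta$ vanishes at the logarithmic singularities $\pm i$. From $\arctan\zeta=\frac\pi2-\arctan\frac1\zeta$ we get $\psi(\zeta)=\zeta^{-1}+O(|\zeta|^{-2})$ at infinity. So $\psi$ is bounded and $\Re\Psi(\zeta)=\log^+|\zeta|+O(1)$.

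The boundary value of $\arctan$ at $iy$ is $i\artanh y$ for $0<y<1$, and $\frac\pi2+i\artanh\frac1y$ for $y>1$. Since $\artanh t\le t/(1-t^2)$ on $(0,1)$, it follows that for all real $y$,
\begin{equation}\label{eq:boundary}
\psi(iy)=a(y)-i\Omega'(y)\quad\text{with }a(y)\ge0,\qquad\text{and hence}\qquad\Re\Psi(iy)=\Omega(y).
\end{equation}
For $b>0$, direct computation gives
\[
\psi(b)=\frac2\pi\int_0^\infty\frac{\min\{y^2,1\}}{b^2+y^2}\,dy,\qquad A'(b)=\frac2\pi\Big(\arctan b+\frac{b-\arctan b}{b^2}\Big)>0 .
\]
Thus $\psi$ decreases from $\frac4\pi$ to $0$, we have $b\psi(b)<1$, and $A$ increases from $\frac4\pi$ to $\infty$. The equation for $b_q$ reads $\psi(b)=b/(q-1)$, so it has exactly one positive root.

Define an even function $U$ on $\R$ by
\[
U(x)=\tfrac12x^2\quad\text{for }|x|\le\tfrac4\pi,\qquad U(A(b))=\Psi(b)+\tfrac12\psi(b)^2\quad\text{for }b\ge0 .
\]
Then $U'(A(b))=\psi(b)=A(b)-b$. Consequently, $U$ is Lipschitz and $U(x)<x^2/2$ for $|x|>\frac4\pi$. Also, $U(x)-\frac{x^2}{2q}$ is strictly increasing on $[0,x_q]$ and strictly decreasing on $[x_q,\infty)$, where $x_q=A(b_q)>\frac4\pi$. Its maximum is
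\begin{equation}\label{eq:M}
M_q=\Psi(b_q)-\frac{b_q^2}{2(q-1)}=\frac2\pi\int_0^{b_q}\frac{\arctan t}t\,dt,
\end{equation}
where the last equality follows from $\Psi(b)=\frac12b\psi(b)+\frac2\pi\int_0^b\frac{\arctan t}{t}dt$. We have to show that $\log\kappa_{1,q}=M_q$. The next lemma gives $\log\kappa_{1,q}\le M_q$.

\begin{lemma}\label{lm:obstacle}
If $v\in\mathcal L$ and $v\le Q_1$, then $v\le U$ on $\R$.
\end{lemma}

\begin{proof}
For real $x$ we have $Q_1(x)=x^2/2$, which settles the case $|x|\le\frac4\pi$. The function
\[
\omega=v\circ A-\Re\Psi-\tfrac12\Re(\psi^2)
\]
is subharmonic and bounded above in the right half-plane, and upper semicontinuous on its closure. We check its sign on the boundary using \eqref{eq:boundary}. If $|y|\le1$, then $A(iy)=a(y)$ and $\Omega(y)=\frac12\Omega'(y)^2$. If $|y|>1$, then $A(iy)=a(y)+i(y-1/y)$, and we take $s=y^2$ in \eqref{eq:Q}. In both cases,
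\[
Q_1(A(iy))\le\tfrac12a(y)^2+\Omega(y)-\tfrac12\Omega'(y)^2=\Re\Psi(iy)+\tfrac12\Re\big(\psi(iy)^2\big).
\]
So $\omega\le0$ on the imaginary axis, and hence everywhere by the Phragm\'en--Lindel\"of principle. On the positive axis, this says that $v\le U$ on $[\frac4\pi,\infty)$. For negative $x$, consider $v(-z)$.
\end{proof}

For the reverse inequality, let $N(y,t)=|t|e^{\Omega(y/t)}$, with $N(y,0)=\sqrt e\,|y|$. Call a homogeneous polynomial $P(\zeta,t)$ of degree $k$ \emph{admissible} if $|P(iy,t)|\le N(y,t)^k$ for all real $y,t$.

By \eqref{eq:boundary}, the function $\Re\Psi(|\Re\zeta|+i\Im\zeta)$ equals $\Omega$ on the imaginary axis. Its Laplacian is the positive measure $2a(y)\,dy$ on that axis, so it belongs to $\mathcal L$. Apply Lemma \ref{lm:approx} to it, with $K=i\R$, $Q(iy)=\Omega(y)$ and $z_0=b_q$. We obtain admissible polynomials $P_d(\zeta,t)=t^dF_d(\zeta/t)$ of degree $d$ such that
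\begin{equation}\label{eq:Pd}
|P_d(b_q,1)|\ge e^{d\Psi(b_q)-o(d)}.
\end{equation}
We shall use the Gaussian integral
\begin{equation}\label{eq:gaussint}
\E e^{(c+g)^2/(2s)}=(1-1/s)^{-1/2}\,e^{c^2/(2(s-1))},\qquad s>1,\ c\in\R .
\end{equation}

\begin{lemma}\label{lm:adm}
Let $P$ be admissible of degree at most $d$, and let $t\in\R$. For $z\in\C$,
\[
\big|\E P(z+ig/\sqrt d,\,t)\big|\le3\sqrt d\,\max\{1,|t|\}^d\,e^{dQ_1(z)}.
\]
For real $z$, the same holds with $U(z)$ in place of $Q_1(z)$.
\end{lemma}

\begin{proof}
Since $0\le y\Omega'(y)\le1$, we have $N(y,t)\le\max\{1,|t|\}e^{\Omega(y)}$. Let $z=x+iy$ and $s>1$. By \eqref{eq:shift} with $a=\sqrt d\,x$, and then \eqref{eq:gaussint}, the left hand side is at most $\max\{1,|t|\}^d$ times
\[
e^{dx^2/2}\,\E e^{d\Omega(y+g/\sqrt d)}\le(1-1/s)^{-1/2}s^{d/2}\exp\Big\{\frac{dx^2}2+\frac{dy^2}{2(s-1)}\Big\}.
\]
Using this with $s(1+1/d)$ in place of $s$, we may replace the factor $(1-1/s)^{-1/2}$ by $\sqrt{e(d+1)}\le3\sqrt d$. Taking the infimum over $s$ gives the first claim. The expectation is a polynomial in $z$ of degree at most $d$, so the second claim follows from Lemma \ref{lm:obstacle}.
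\end{proof}

Let $f(z)=\E P_d(z+ig/\sqrt d,1)$. By Lemma \ref{lm:adm}, the function $\frac1d\log\frac{|f|}{3\sqrt d}$ competes in \eqref{eq:kappa}, so $|f(x)|\le3\sqrt d\,\kappa_{1,q}^d\,e^{dx^2/(2q)}$ on $\R$. Since $P_d(b,1)=\E f(b+g/\sqrt d)$, formula \eqref{eq:gaussint} with $s=q$ gives
\[
|P_d(b_q,1)|\le\kappa_{1,q}^d\exp\Big\{\frac{db_q^2}{2(q-1)}+o(d)\Big\}.
\]
Comparing this with \eqref{eq:Pd} and \eqref{eq:M}, we get $\log\kappa_{1,q}\ge M_q$.\hfill$\square$

\section*{Corners of the cube and proof of Theorem \ref{thm:cube}}

In Lemma \ref{lm:homog}, the parameter $t$ came from a separate group of variables. We now use the same signs for both purposes. If the averages of $x,\theta\in\{-1,1\}^n$ differ by $\eta$, then $\frac1n\sum\theta_jx_j\le1-\eta$. On a sphere, the loss would only be of order $\eta^2$. This first order effect is the source of the gain, and all our errors will be of second order. To control them, we need the following inequality of Bernstein type.

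\begin{lemma}\label{lm:bern}
There is an absolute constant $L$ such that if $P$ is admissible of degree $k$, $1\le k\le d$, then $\partial_\zeta P/(Ld)$ and $\partial_tP/(Ld)$ are admissible.
\end{lemma}

\begin{proof}
The function $N^2$ equals $t^2e^{y^2/t^2}$ for $|y|\le|t|$ and $ey^2$ otherwise, so its gradient is Lipschitz on $\R^2$. Let $N(w)=1$, and let $w'$ be a unit vector orthogonal to $\nabla N(w)$. There is an absolute $c>0$ such that $N(w+csw')^2\le1+s^2$ for all real $s$. By homogeneity, $N(w\cos\phi+cw'\sin\phi)\le1$ for all $\phi$.

Put $F(y,t)=P(iy,t)$. Bernstein's inequality for the trigonometric polynomial $F(w\cos\phi+cw'\sin\phi)$ gives $|\partial_{w'}F(w)|\le k/c$. Euler's identity gives $|\partial_wF(w)|\le k$. Since $|w|$ is bounded above and $|\det(w,w')|=1/|\nabla N(w)|$ is bounded below, we get $|\nabla F(w)|\le Lk$. Homogeneity finishes the proof.
\end{proof}

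Fix $q>1$ and $\delta\in(0,1)$ with $x_q-2\delta>\frac4\pi$. Let $m$ be the reciprocal of a large integer, to be chosen depending only on $q$, and set
\[
n=d/m^2,\qquad R=1+\delta m .
\]
Below, constants implied by $O(\cdot)$ depend only on $q$ and $\delta$, and $o(\cdot)$ refers to $d\to\infty$ with $m$ fixed. For $x,\theta\in\{-1,1\}^n$, write
\[
\sigma(x)=\frac1{\sqrt{dn}}\sum_jx_j,\qquad\tau=\frac1n\sum_j\theta_jx_j .
\]
The average of the $x_j$ is $m\sigma(x)$. Since $1\mp\tau=\frac1n\sum|x_j\mp\theta_j|$, we have
\begin{equation}\label{eq:corner}
|\tau|\le1-m\,\big||\sigma(x)|-|\sigma(\theta)|\big| .
\end{equation}
The variable $\sigma(\e)$ takes $n+1$ values. By Hoeffding's inequality, a value $u$ has probability at most $e^{-du^2/2}$. So for every real function $\Phi$ and $r\ge1$,
\begin{equation}\label{eq:hoef}
\big\|e^{d\Phi(\sigma(\e))}\big\|_r\le(n+1)\exp\Big\{d\sup_u\Big(\Phi(u)-\frac{u^2}{2r}\Big)\Big\},
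\end{equation}
where $\Phi$ may take the value $-\infty$.

With $P_d$ from \eqref{eq:Pd}, define
\[
h_\theta(x)=P_d(\partial_\lambda,\partial_\mu)\prod_{j=1}^n(1+\ell_jx_j)\Big|_{\lambda=\mu=0},\qquad\ell_j=\frac{\lambda}{\sqrt{dn}}+\frac{R\mu\theta_j}n .
\]
As $P_d$ is homogeneous of degree $d$, each $h_\theta$ is a chaos of order $d$. Our example is
\[
h=(h_\theta)_{\theta\in\Theta},\quad\text{with values in }\ell_\infty(\Theta),\qquad\Theta=\big\{\theta\in\{-1,1\}^n:\ \big||\sigma(\theta)|-x_q\big|\le\delta\big\}.
\]

\paragraph{\emph{Step 1: a pointwise bound.}}
Fix $x,\theta\in\{-1,1\}^n$. As power series in $\lambda$ and $\mu$,
\[
\sum_j\log(1+\ell_jx_j)=\lambda\sigma(x)+\mu R\tau-\frac{\lambda^2}{2d}+\mathcal E(\lambda,\mu),
\]
where
\[
\mathcal E(\lambda,\mu)=-\frac{R\sigma(\theta)\lambda\mu}{n}-\frac{R^2\mu^2}{2n}+\sum_{k\ge3}\frac{(-1)^{k-1}}k\sum_j\ell_j^kx_j^k .
\]
Replace the coefficients of $\mathcal E$ by their absolute values, and evaluate at $\lambda=\mu=Ld$. The two terms of $\ell_j$ then become $Lm$ and $RLm^2$. The quadratic part of $\mathcal E$ contributes $O(dm^2(1+|\sigma(\theta)|))$. The monomial $\lambda^3$ has coefficient $\sigma(x)/(3dn)$, and contributes $O(dm^2|\sigma(x)|)$. For small $m$, all the remaining terms together contribute $O(nm^4)=O(dm^2)$.

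For any power series $\Gamma$, we have $P_d(\partial_\lambda,\partial_\mu)\big[\Gamma e^{\lambda\zeta+\mu t}\big]_{\lambda=\mu=0}=\Gamma(\partial_\zeta,\partial_t)P_d(\zeta,t)$. Since $e^{-\lambda^2/(2d)}=\E e^{i\lambda g/\sqrt d}$, this gives
\[
h_\theta(x)=\E\,\big[e^{\mathcal E(\partial_\zeta,\partial_t)}P_d\big]\big(\sigma(x)+ig/\sqrt d,\ R\tau\big).
\]
By Lemma \ref{lm:bern}, each $\partial_\zeta^k\partial_t^lP_d$ is $(Ld)^{k+l}$ times an admissible polynomial. Expanding the exponential and applying Lemma \ref{lm:adm} to each term, we obtain
\begin{equation}\label{eq:hbound}
|h_\theta(x)|\le3\sqrt d\,\max\{1,R|\tau|\}^d\exp\Big\{dU(\sigma(x))+O\big(dm^2(1+|\sigma(x)|+|\sigma(\theta)|)\big)\Big\}.
\end{equation}

\paragraph{\emph{Step 2: the first moment.}}
Let $\theta\in\Theta$ and $u=\sigma(x)$. If $|u|\le x_q-2\delta$, then $R|\tau|\le1$ by \eqref{eq:corner}, and $U(u)\le u^2/2$. If $|u|>x_q-2\delta$, then $U(u)\le(\frac12-c)u^2$ for some $c=c(q,\delta)>0$. For small $m$, this margin absorbs both the factor $R^d$ and the error term in \eqref{eq:hbound}. Hence \eqref{eq:hoef} yields
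\begin{equation}\label{eq:first}
\frac1d\log\|h(\e)\|_1\le O(m^2)+o(1).
\end{equation}

\paragraph{\emph{Step 3: the $q$-th moment.}}
Let $\varphi(x)=h_x(x)$, so that $\|h\|\ge|\varphi|\mathbf 1_\Theta$. Let $\beta=mRb_q$. By independence, \eqref{eq:Pd} and the homogeneity of $P_d$,
\begin{align*}
\Big|\E\,\varphi(\e)\prod_j(1+\beta\e_j)\Big|&=\Big|P_d(\partial_\lambda,\partial_\mu)\Big(1+\frac{R(b_q\lambda+\mu)}n\Big)^n\Big|_{\lambda=\mu=0}\\
&=\frac{n!\,R^d}{(n-d)!\,n^d}\,|P_d(b_q,1)|\ge(1-m^2)^dR^de^{d\Psi(b_q)-o(d)} .
\end{align*}
The $L_{q/(q-1)}$ norm of $\prod_j(1+\beta\e_j)$ is
\[
\exp\Big\{\frac{n\beta^2}{2(q-1)}+O(n\beta^4)\Big\}=\exp\Big\{\frac{dR^2b_q^2}{2(q-1)}+O(dm^2)\Big\}.
\]
By H\"older's inequality and \eqref{eq:M},
\begin{equation}\label{eq:qth}
\frac1d\log\|\varphi(\e)\|_q\ge M_q+\gamma\delta m-O(m^2)-o(1),\qquad\gamma=1-\frac{b_q^2}{q-1}=1-b_q\psi(b_q)>0 .
\end{equation}

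It remains to see that this norm comes from $\Theta$. Outside the $\delta$-neighbourhood of $\pm x_q$, we have $U(u)-\frac{u^2}{2q}\le M_q-c'(1+|u|)$ for some $c'=c'(q,\delta)>0$. So for small $m$, \eqref{eq:hbound} with $\theta=x$ and \eqref{eq:hoef} give
\[
\frac1d\log\|(\varphi\mathbf 1_{\Theta^c})(\e)\|_q\le M_q-\frac{c'}2+o(1).
\]
Therefore \eqref{eq:qth} also holds for $\varphi\mathbf 1_\Theta$, and hence for $h$. Combining it with \eqref{eq:first}, we get
\[
\liminf_{d\to\infty}\frac1d\log C^{\e}_{1,q,d}\ge\log\kappa_{1,q}+\gamma\delta m-O(m^2).
\]
For small $m$, the right hand side exceeds $\log\kappa_{1,q}$.\hfill$\square$

\end{document}
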